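\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\re}{\operatorname{Re}}

\title{A positive weight for Dunkl Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the norm of the Dunkl Fock space is an integral over $\C^d$ against an explicit positive matrix weight, for every finite real or complex reflection group and every nonnegative multiplicity. We deduce orthogonality relations on $\C^d$ for the Dunkl Hermite polynomials. We also obtain, for all $\beta>0$, a planar ensemble which at $\beta=1,2,4$ is the spectrum of a complex symmetric, Ginibre or complex self-dual Gaussian matrix.
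\end{abstract}

\section{Introduction.}
In \cite{BO} Ben Sa\"{\i}d and \O rsted (see also \cite{Sol}) attached a Fock space to the Dunkl operators of a finite Coxeter group, with a Segal--Bargmann transform that carries the Dunkl Hermite functions to an orthonormal basis of polynomials. This space is defined abstractly, by its reproducing kernel. For $\mathbb{Z}_2$, and hence for $\mathbb{Z}_2^d$, its norm is known to be an integral: the even and odd parts of a function are integrated against two different Macdonald functions \cite{Ch,SS}. The existence of such a formula for the other groups has remained open (compare \cite{BO,Son}). To our knowledge, the only further cases are those of invariant functions with a multiplicity coming from a symmetric space, where one can project a Gaussian measure. The integral formulas of \cite{Du2,ES,SA} are of another kind: they live on $\R^d$, require a real group, and involve the nonlocal operator $e^{-\Delta_\kappa/2}$.

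Here we solve the problem for all finite reflection groups, complex ones included. Amri \cite{A} writes the Dunkl Hermite kernel as a superposition of classical Gaussian kernels, bounds each Gaussian in terms of distances between orbits, and uses the differential-difference equation to bring in reflected copies of the kernel. Similar features appear when we construct and estimate our weight. The main new point is its positivity, which comes from the Schur product theorem and not from the sign of the superposition.

Let $\langle z,y\rangle=\sum z_j\overline{y_j}$ on $\C^d$, and let $dz$ be Lebesgue measure. Let $G\subset U(d)$ be a nontrivial finite group generated by reflections and $S$ its set of reflections. For a reflecting hyperplane $H$, let $S_H$ be the set of reflections fixing $H$ pointwise, and $\alpha_H$ a linear form of norm $\sqrt2$ with kernel $H$. We write $\alpha_s(z)=\sum_j\alpha_{s,j}z_j=\alpha_H(z)$ for $s\in S_H$, and
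$$r(z)=\min_H|\alpha_H(z)|,\qquad V'=\{z\in\C^d:\ r(z)>0\}.$$
A nonnegative multiplicity is a conjugation invariant function $\kappa:S\to\C$ such that
\begin{equation}\label{mult}
k_{H,l}:=\sum_{s\in S_H}\kappa(s)\big(1-(\det s)^l\big)\geq0\qquad\text{for all $H$ and all $l\in\mathbb{Z}$}.
\end{equation}
If $G$ is real, that is $G\subset O(d)$, this just says that $\kappa\geq0$. The Dunkl operators \cite{Du1,DO} are
\begin{equation}\label{T}
T_jf(z)=\partial_jf(z)+\sum_{s\in S}\kappa(s)\,\alpha_{s,j}\,\frac{f(z)-f(sz)}{\alpha_s(z)},\qquad \partial_j=\frac{\partial}{\partial z_j}.
\end{equation}
They commute, and they define on polynomials the form
$$[p,q]_\kappa=\big(q^*(T)p\big)(0),\qquad q^*(z)=\overline{q(\bar z)}.$$
The Fock space $\mathcal{F}_\kappa$ consists of the entire functions $f$ whose homogeneous parts $f_n$ satisfy $\|f\|_\kappa^2:=\sum_n[f_n,f_n]_\kappa<\infty$. We put
$$\kappa_H=\sum_{s\in S_H}\kappa(s),\qquad\gamma=\sum_H\kappa_H,\qquad w_\kappa(z)=\prod_H|\alpha_H(z)|^{2\kappa_H}.$$

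\begin{thm}\label{th1}
The functions $K_g$, $g\in G$, given by \eqref{K} below are smooth on $V'$ and have the following properties.
\begin{itemize}
\item[(i)] For each $z\in V'$ the matrix $\big(K_{h^{-1}g}(z)\big)_{h,g\in G}$ is Hermitian and positive definite. In particular $\rho_\kappa:=\sum_gK_g>0$.
\item[(ii)] One has $|K_g(z)|\leq Ce^{-|z|^2}\prod_H(1+|\alpha_H(z)|)^{2\kappa_H}$, and
$$K_g(z)=w_\kappa(z)e^{-|z|^2}\big(\delta_{g,\id}+O(r(z)^{-2})\big)\qquad\text{as } r(z)\to\infty.$$
\item[(iii)] Let $Z_\kappa=\int\rho_\kappa\,dz$. For every entire function $f$, the equality
$$\|f\|_\kappa^2=\frac1{|G|Z_\kappa}\int_{\C^d}\sum_{h,g\in G}K_{h^{-1}g}(z)\,f(hz)\,\overline{f(gz)}\,dz$$
holds in $[0,\infty]$. If $f$ is $G$-invariant, it reads $\|f\|_\kappa^2=Z_\kappa^{-1}\int|f|^2\rho_\kappa\,dz$.
\end{itemize}
\end{thm}

A single scalar measure cannot do in general. For $\mathbb{Z}_2$ one has $\|z\|_\kappa^2=1+2\kappa$ and $\|z^2\|_\kappa^2=2(1+2\kappa)$, and this would contradict the Cauchy--Schwarz inequality when $\kappa>1/2$.

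For real $G$, let $Q(z)=\sum z_j^2$, $\Delta_\kappa=Q(T)$ and $c_\kappa=\int_{\R^d}e^{-|x|^2/2}w_\kappa(x)\,dx$. The Dunkl Hermite polynomials \cite{R1} are $H_n^\kappa=2^{|n|}e^{-\Delta_\kappa/4}\varphi_n$, where $(\varphi_n)_{n\in\mathbb{N}^d}$ is a real orthonormal basis for $[\cdot,\cdot]_\kappa$ with $\varphi_n$ homogeneous of degree $|n|$. The next result extends the relations of van Eijndhoven and Meyers \cite{EM} for classical Hermite polynomials.

\begin{thm}\label{th2}
Let $G$ be real. Then $Z_\kappa=(\pi/2)^{d/2}c_\kappa$. If $0<\tau<1$ and $\sigma=\sqrt{2\tau/(1-\tau^2)}$, then
$$\int_{\C^d}\sum_{g\in G}K_g(z)\,H_m^\kappa\Big(\frac z\sigma\Big)\overline{H_n^\kappa\Big(\frac{gz}\sigma\Big)}\,e^{\tau\re Q(z)}dz=\frac{Z_\kappa}{(1-\tau^2)^{\gamma+d/2}}\Big(\frac2\tau\Big)^{|n|}\delta_{m,n}.$$
\end{thm}

For $\beta=1,2,4$ let $\mathfrak{p}_\beta$ be the space of real, complex or quaternionic Hermitian $d\times d$ matrices, where $|X|^2$ is the sum of the squares of the $d$ eigenvalues. The complexified spaces $\mathfrak{p}_\beta^{\C}$ consist of the complex symmetric, all complex, and complex self-dual matrices. These are the three basic non-Hermitian classes of \cite{HKKU}.

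\begin{thm}\label{th3}
Let $G$ be the symmetric group on $d\geq2$ letters and $\kappa=\beta/2$. For every $\beta>0$,
$$P_\beta(z)=\pi^{-d}\,\rho_\kappa(z)\prod_{j=1}^d\frac{\Gamma(1+\beta/2)}{\Gamma(1+j\beta/2)}$$
is a probability density on $\C^d$. For $\beta=1,2,4$ it is the joint density of the eigenvalues, in uniformly random order, of a matrix $X\in\mathfrak{p}_\beta^{\C}$ with density proportional to $e^{-|X|^2}$.
\end{thm}

The density for $\beta=2$ is Ginibre's \cite{Gi}, and $2\times2$ matrices are treated in \cite{HKKU}. We also recall, without having been able to check it, a recent physics preprint which identifies the densities for $\beta=1,4$ with Calogero scattering states. We claim no priority for that identification. It is proved here to show that our positive family interpolates the three matrix models.

The letters $c$ and $C$ stand for positive constants that may change from line to line.

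\section{Background and plan of the proof.}
The group $S_H\cup\{\id\}$ is cyclic and its characters are the powers of $\det$. Fourier inversion in \eqref{mult} therefore gives $\kappa(s^{-1})=\overline{\kappa(s)}$ and $\kappa_H\geq0$. We set
$$b(s)=\kappa(s)\det s,\qquad\lambda=\sum_{s\in S}|b(s)|.$$
The function $b$ is conjugation invariant and $b(s^{-1})=\overline{b(s)}$. By Steinberg's theorem \cite{St}, the stabilizer of a point is generated by reflections. So the fixed points of any $g\neq\id$ lie outside $V'$, and
\begin{equation}\label{stein}
\re\langle z,z-gz\rangle=\tfrac12|z-gz|^2\geq c\,r(z)^2,\qquad g\neq\id.
\end{equation}

Formula \eqref{T} also defines $T_j$ on $C^\infty(V')$. If $\chi$ is $G$-invariant, then
\begin{equation}\label{prod}
T_j(\chi F)=\chi\,T_jF+F\,\partial_j\chi .
\end{equation}
A product of Dunkl operators has the form $F\mapsto\sum_gD_g(F\circ g)$, with holomorphic differential operators $D_g$. These are determined by the action on polynomials, because polynomials have arbitrary finite jets along an orbit in $V'$. Hence the $T_j$ commute on $C^\infty(V')$ too. For real $G$ we shall use the identities \cite{He}
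\begin{equation}\label{sl2}
[\Delta_\kappa,z_j]=2T_j,\qquad\Delta_\kappa Q=2d+4\gamma,\qquad p(T)=\frac1{2^nn!}(\operatorname{ad}\Delta_\kappa)^n(p),
\end{equation}
where $p$ is homogeneous of degree $n$.

The superposition used in \cite{A} comes from R\"osler's formula \cite{R2}, which expresses the Dunkl kernel as an average of exponentials over the convex hull of an orbit. A weight has to decay, so we integrate over an unbounded cone instead. Put
$$a_g=\langle z,y-gy\rangle,\qquad m=\min_{g\neq\id}\re a_g,\qquad U=\{(z,y):\ m>0\}.$$
If $(z,y)\in U$ then $z\in V'$. Conversely $(z,z)\in U$ for $z\in V'$, by \eqref{stein}. On $U$ we define
\begin{equation}\label{Psi}
\Psi_g(z,y)=\sum_{n\geq0}\ \sum_{\substack{s_1,\dots,s_n\in S\\ s_n\cdots s_1g=\id}}b(s_1)\cdots b(s_n)\int_{1<t_1<\dots<t_n}e^{-\langle z,\eta\rangle}\,\frac{dt_1}{t_1}\cdots\frac{dt_n}{t_n},
\end{equation}
where $t_0=1$ and $\eta=y+\sum_{i=1}^n(t_i-t_{i-1})(y-s_{i-1}\cdots s_1gy)$. The term $n=0$ is $\delta_{g,\id}\,e^{-\langle z,y\rangle}$. Our weight is
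\begin{equation}\label{K}
K_g(z)=w_\kappa(z)\,\Psi_g(z,z),\qquad z\in V'.
\end{equation}
We study \eqref{Psi} through an ordinary differential equation along rays, a device used for the Dunkl kernel in \cite{Je,RJ}. Chains of reflections appear in the study of R\"osler's measure in \cite{JJLW}.

The following proposition tells us which equations a weight should satisfy. For a family $M=(M_g)_{g\in G}$ put
$$(\mathcal{D}_jM)_g=-\partial_jM_g-\overline{(gz)_j}\,M_g+\sum_{s\in S}\frac{\alpha_{s,j}}{\alpha_s(z)}\big(\kappa(s)M_g-b(s)M_{sg}\big).$$

\begin{prop}\label{transp}
Let $M_g$ be distributions on $V'$ with $M_{hgh^{-1}}(hz)=M_g(z)$ for all $h,g\in G$. For $F\in C_c^\infty(V')$ and $q$ entire,
$$\sum_g\int M_g\,\big(T_jF-\overline{(gz)_j}\,F\big)\,\overline{q(gz)}\,dz=\sum_g\int(\mathcal{D}_jM)_g\,F\,\overline{q(gz)}\,dz.$$
\end{prop}

\begin{proof}
Integrate $\partial_jF$ by parts, noting that $\partial_j$ annihilates $\overline{q(gz)}$. In the term containing $F(sz)$, replace $z$ by $s^{-1}z$ and then $g$ by $gs$. Since $\alpha_s(s^{-1}z)=\alpha_s(z)/\det s$ and $M_{gs}(s^{-1}z)=M_{sg}(z)$, this produces the term with $b(s)M_{sg}$.
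\end{proof}

We shall prove in turn that \eqref{Psi} converges, that $\mathcal{D}_jK=0$, that $K$ is positive definite, and that $K$ stays bounded near the hyperplanes. The last step depends on the positivity.

\subsection{Proof of Theorem \ref{th1}}
Give $\C^G$ the $\ell^1$ norm and the standard basis $(\delta_g)$, and write $\delta=\delta_{\id}$. Define
$$(L_s\chi)_g=\chi_{sg},\qquad B=\sum_{s\in S}b(s)L_s,\qquad(A\chi)_g=a_g\chi_g.$$
Then $\|B\|\leq\lambda$, the diagonal of $B$ is zero, $B$ commutes with every $L_s$, and $A\delta=0$.

\begin{lemma}\label{ode}
The expression \eqref{Psi} converges absolutely on $U$. The vector $\Phi(z,y)=e^{\langle z,y\rangle}\Psi(z,y)$ is a holomorphic function of the numbers $a_g$, $g\neq\id$, and
\begin{equation}\label{est}
\|\Phi(z,y)-\delta\|\leq\frac{\lambda+\lambda^2}{m}\,e^{2\lambda^2/m}.
\end{equation}
The function $\phi(t)=\Phi(tz,y)$ solves
\begin{equation}\label{ray}
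\chi'(t)=\Big(A-\frac Bt\Big)\chi(t),\qquad t>0.
\end{equation}
If a solution $\chi$ of \eqref{ray} is bounded on $[1,\infty)$ and $\chi_{\id}(t)\to\ell$ as $t\to\infty$, then $\chi=\ell\phi$.
\end{lemma}

\begin{proof}
Let $I\chi(t)=\int_t^\infty e^{-(u-t)A}B\chi(u)\,du/u$. Expanding the iterated integrals and rescaling the variables shows that \eqref{Psi} amounts to $\phi=\sum_{n\geq0}I^n\delta$. As $(B\delta)_{\id}=0$, we have
$$\|I\delta(t)\|\leq\frac{\lambda}{mt},\qquad\text{hence}\qquad\|I^2\delta(t)\|\leq\frac{\lambda^2}{mt}.$$
The elements $g$ and $sg$ cannot both be the identity. Thus, for $t<u<v$,
$$\|e^{-(u-t)A}Be^{-(v-u)A}\|\leq\lambda\,e^{-m\min(u-t,\,v-u)}.$$
Integrating first in $u$ we find, for $n\geq1$,
\begin{equation}\label{two}
\|\chi(v)\|\leq v^{-n}\ \text{ for all } v\geq t\quad\Longrightarrow\quad\|I^2\chi(t)\|\leq\frac{2\lambda^2}{mn}\,t^{-n-1}.
\end{equation}
These bounds remain true when every coefficient and exponential is replaced by its modulus. Summing them gives absolute and locally uniform convergence, holomorphy, and \eqref{est}. Differentiating $\phi=\delta+I\phi$ gives \eqref{ray}.

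For the last statement we may subtract $\ell\phi$ and assume $\ell=0$. If $g\neq\id$, variation of constants and boundedness give $\chi_g=(I\chi)_g=O(1/t)$. Then $\chi_{\id}'=-(B\chi)_{\id}/t=O(t^{-2})$, so $\chi_{\id}=(I\chi)_{\id}=O(1/t)$ as well. Iterating \eqref{two} in $\chi=I^2\chi$ yields $\chi=0$.
\end{proof}

It follows that $\Psi$ is holomorphic in $z$ and antiholomorphic in $y$, and that $K$ is smooth on $V'$. Since $b$ is conjugation invariant, \eqref{Psi} also gives
\begin{equation}\label{sym}
K_{hgh^{-1}}(hz)=K_g(z),\qquad K_g(e^{i\theta}z)=K_g(z).
\end{equation}

\begin{lemma}\label{sys}
We have $\mathcal{D}_jK=0$ on $V'$ for $1\leq j\leq d$.
\end{lemma}

\begin{proof}
Fix $y$. Let $\Lambda(\xi)$ be the diagonal operator with entries $\langle\xi,gy\rangle$, let $e_j$ be the $j$th basis vector of $\C^d$, and put
$$\Omega=\sum_sb(s)\frac{\alpha_{s,j}}{\alpha_s(z)}L_s,\qquad P=\Lambda(e_j)+\Omega,\qquad N=\Lambda(z)+B,\qquad Y=\partial_j\Psi+P\Psi.$$
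Since $\partial_j\log w_\kappa=\sum_s\kappa(s)\alpha_{s,j}/\alpha_s(z)$ and $\Psi$ is antiholomorphic in $y$, it is enough to prove that $Y=0$.

The commutator $([\Lambda(\xi),L_s]\chi)_g=\langle\xi-s^{-1}\xi,gy\rangle\chi_{sg}$ is linear in $\xi$ and vanishes when $\alpha_s(\xi)=0$. Therefore
$$[\Lambda(e_j),L_s]=\frac{\alpha_{s,j}}{\alpha_s(z)}[\Lambda(z),L_s].$$
Together with $[B,\Omega]=0$, this gives $[N,P]=0$.

Let $\vartheta=\sum z_i\partial_i$. Equation \eqref{ray} at $t=1$ says that $\vartheta\Psi=-N\Psi$. Consequently
$$\vartheta\,\partial_j\Psi=-(N+1)\partial_j\Psi-\Lambda(e_j)\Psi,\qquad\vartheta(P\Psi)=-\Omega\Psi-NP\Psi,$$
and so $\vartheta Y=-(N+1)Y$. Hence $\chi(t)=te^{t\langle z,y\rangle}Y(tz,y)$ solves \eqref{ray}. Explicitly,
$$\chi(t)=t(\partial_j\Phi)(tz,y)+t\big(\Lambda(e_j)-\langle e_j,y\rangle\big)\Phi(tz,y)+\Omega(z)\Phi(tz,y).$$
By \eqref{est}, $\Phi(tz,y)-\delta=O(1/t)$ locally uniformly in $z$. Cauchy's estimate shows that the first term is $O(1/t)$. The other two terms are bounded, and their components at $\id$ are $0$ and $O(1/t)$. Lemma \ref{ode} gives $\chi=0$.
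\end{proof}

\begin{lemma}\label{pos}
Statement (i) of Theorem \ref{th1} holds.
\end{lemma}

\begin{proof}
Take $y=z\in V'$, and associate with $\chi\in\C^G$ the matrix $\mathbf{M}(\chi)=(\chi_{h^{-1}g})_{h,g}$. With $\circ$ denoting the entrywise product, we have for $\varepsilon\geq0$
$$\mathbf{M}(e^{-\varepsilon A}\chi)=\mathbf{G}_\varepsilon\circ\mathbf{M}(\chi),\qquad\mathbf{G}_\varepsilon=\big(e^{\varepsilon\langle hz,gz\rangle-\varepsilon|z|^2}\big)_{h,g}.$$
The matrix $\mathbf{G}_\varepsilon$ is a classical Fock kernel restricted to an orbit. It is positive semidefinite and its diagonal entries equal $1$. Moreover, since $b$ is conjugation invariant,
$$\mathbf{M}(B\chi)=\mathbf{B}\,\mathbf{M}(\chi)=\mathbf{M}(\chi)\,\mathbf{B},\qquad\mathbf{B}=\big(b(g^{-1}h)\big)_{h,g},$$
where $b=0$ off $S$. The matrix $\mathbf{B}$ is Hermitian, with operator norm at most $\lambda$.

In particular $e^{-\varepsilon A}$ and $B$ preserve the property that $\mathbf{M}(\chi)$ is Hermitian. By the series for $\phi$, every $\mathbf{M}(\phi(t))$ is Hermitian. By \eqref{est} we may fix $L>1$ with $\mathbf{M}(\phi(L))\geq\frac12\mathbf{1}$.

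Suppose that $\mathbf{M}(\chi)\geq c\mathbf{1}$ with $c>0$, and let $t\geq1$. The Schur product theorem gives $\mathbf{M}(e^{-\varepsilon A}\chi)\geq c\mathbf{1}$, while
$$\mathbf{M}(e^{\varepsilon B/t}\chi)=e^{\varepsilon\mathbf{B}/2t}\,\mathbf{M}(\chi)\,e^{\varepsilon\mathbf{B}/2t}\geq ce^{-\varepsilon\lambda}\mathbf{1}.$$
Now solve \eqref{ray} backwards from $L$ by the product formula. With $\varepsilon=(L-1)/n$ and $t_i=1+i\varepsilon$ for $1\leq i\leq n$,
$$\phi(1)=\lim_{n\to\infty}\big(e^{-\varepsilon A}e^{\varepsilon B/t_1}\big)\cdots\big(e^{-\varepsilon A}e^{\varepsilon B/t_n}\big)\phi(L).$$
Thus $\mathbf{M}(\phi(1))\geq\frac12e^{-\lambda L}\mathbf{1}$, and $K(z)$ is a positive multiple of $\phi(1)$.
\end{proof}

The bound \eqref{est} degenerates at the hyperplanes. We now repair it with the two preceding lemmas.

\begin{lemma}\label{bound}
Statement (ii) of Theorem \ref{th1} holds.
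\end{lemma}

\begin{proof}
The asymptotic formula follows from \eqref{stein} and \eqref{est}. Lemma \ref{pos} gives $|K_g|\leq K_{\id}$, so it remains to bound the positive function $u=e^{|z|^2}K_{\id}$. By Lemma \ref{sys},
$$\partial_j\log u=\sum_H\theta_H\,\partial_j\log|\alpha_H|^2,\qquad\theta_H=\sum_{s\in S_H}\kappa(s)\Big(1-\det s\,\frac{K_s}{K_{\id}}\Big).$$
On the cyclic group $S_H\cup\{\id\}$, the function $s\mapsto K_s/K_{\id}$ is positive definite, hence a convex combination of characters. So $\theta_H$ is a convex combination of the numbers $k_{H,l}$, and $0\leq\theta_H\leq C$. Along a real segment $z+tv$ contained in $V'$ we get
\begin{equation}\label{dlog}
\frac{d}{dt}\log u(z+tv)=\sum_H\theta_H(z+tv)\,\frac d{dt}\log|\alpha_H(z+tv)|^2.
\end{equation}

Let $n$ be the number of hyperplanes, and fix $v_0$ with $r(v_0)\geq1$. Given $z\in V'$, choose $v=e^{i\omega}v_0$ so that, for every $H$, the angle between the complex numbers $\alpha_H(z)$ and $-\alpha_H(v)$ is at least $\pi/2n$. This is possible, because the excluded values of $\omega\in[0,2\pi)$ have measure at most $\pi$. With $c_0=\sin(\pi/2n)$,
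$$|\alpha_H(z+tv)|\geq c_0\max\big(|\alpha_H(z)|,\,t\big),\qquad t\geq0.$$
The function $t\mapsto|\alpha_H(z+tv)|$ is convex. So the negative variation of its logarithm on $[0,1]$ is at most $\log(1/c_0)$, and \eqref{dlog} gives $u(z)\leq Cu(z+v)$. Since $r(z+v)\geq c_0$, we conclude from \eqref{stein} and \eqref{est} that
\[u(z)\leq Cw_\kappa(z+v)\leq C\prod_H(1+|\alpha_H(z)|)^{2\kappa_H}.\qedhere\]
\end{proof}

For entire functions $f,q$ which are $O(e^{a|z|^2})$ with some $a<1/2$, we may now define
\begin{equation}\label{form}
(f,q)=\int\sum_gK_g(z)f(z)\overline{q(gz)}\,dz=\frac1{|G|}\int\sum_{h,g}K_{h^{-1}g}(z)f(hz)\overline{q(gz)}\,dz.
\end{equation}
The second expression comes from the substitution $z\mapsto hz$ and \eqref{sym}. By Lemma \ref{pos} this is a positive definite Hermitian form.

\begin{prop}\label{adj}
If $f$, $T_jf$ and $q$ have this growth, then $(T_jf,q)=(f,z_jq)$. For polynomials, $(p,q)=Z_\kappa[p,q]_\kappa$.
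\end{prop}

\begin{proof}
Let $\psi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The function
$$\chi_\varepsilon(z)=\psi(\varepsilon|z|)\prod_H\big(1-\psi(|\alpha_H(z)|/\varepsilon)\big)$$
is $G$-invariant and belongs to $C_c^\infty(V')$. Apply Proposition \ref{transp} to $M=K$ and $F=\chi_\varepsilon f$, and use \eqref{prod} and Lemma \ref{sys}. By Lemma \ref{bound}, the term containing $\partial_j\chi_\varepsilon$ is at most
$$C\int\big(\varepsilon+\varepsilon^{-1}1_{\{r(z)\leq2\varepsilon\}}\big)e^{-c|z|^2}dz=O(\varepsilon),$$
because the hyperplanes have real codimension two. Dominated convergence gives the first statement.

By iteration, $(p,q)=(q^*(T)p,1)$ for polynomials. The invariance of $K$ under $z\mapsto e^{i\theta}z$ gives $(f,1)=Z_\kappa f(0)$ for every polynomial $f$, and the second statement follows.
\end{proof}

Finally, let $f=\sum f_n$ be any entire function, and restrict the last integral in \eqref{form} to a ball $|z|<R$. The series converges uniformly there, and its terms are mutually orthogonal by \eqref{sym}. Monotone convergence as $R\to\infty$ and Proposition \ref{adj} give (iii). Theorem \ref{th1} is proved.

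\subsection{Proof of Theorem \ref{th2}}
For polynomials $p,q$ put $(p,q)_\tau=(e^{\tau Q/2}p,e^{\tau Q/2}q)$, and let $Z(\tau)=(1,1)_\tau$. By \eqref{prod} and Proposition \ref{adj}, the operators $z_j$ and $T_j+\tau z_j$ are adjoint to each other for this form. Hence
$$(T_jp,q)_\tau=(1-\tau^2)\big(p,(z_j-\tfrac{\sigma^2}2T_j)q\big)_\tau.$$
The operator $W=e^{-\sigma^2\Delta_\kappa/4}$ commutes with $T_j$, and $Wz_j=(z_j-\frac{\sigma^2}2T_j)W$ by \eqref{sl2}. It follows that
$$(Wp,W(z_jq))_\tau=(1-\tau^2)^{-1}(WT_jp,Wq)_\tau.$$
For homogeneous $p,q$ with $\deg p\leq\deg q$, iteration gives
\begin{equation}\label{ell}
(Wp,Wq)_\tau=(1-\tau^2)^{-\deg q}\,[p,q]_\kappa\,Z(\tau).
\end{equation}
By Hermitian symmetry this holds for all degrees. In particular $WQ=Q-\sigma^2(\gamma+d/2)$ is orthogonal to $1$. Thus
$$Z'(\tau)=\re(Q,1)_\tau=\sigma^2(\gamma+d/2)Z(\tau),\qquad Z(\tau)=Z_\kappa(1-\tau^2)^{-\gamma-d/2}.$$
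Since $W\varphi_n(z)=(\sigma/2)^{|n|}H_n^\kappa(z/\sigma)$, the orthogonality relations follow from \eqref{ell}.

To find $Z_\kappa$, put $\varepsilon=\sqrt{1-\tau^2}$ and substitute $z=x/\varepsilon+iy$ in $Z(\tau)$:
$$Z_\kappa=\int_{\R^d}\int_{\R^d}\varepsilon^{2\gamma}e^{|z|^2}\rho_\kappa(z)\;e^{-\frac{|x|^2}{1+\tau}-(1+\tau)|y|^2}\,dx\,dy.$$
By Theorem \ref{th1}(ii), the factor $\varepsilon^{2\gamma}e^{|z|^2}\rho_\kappa(z)$ is at most $C(1+|x|+|y|)^{2\gamma}$, and it tends to $w_\kappa(x)$ for $x\in V'$ as $\tau\to1$. Dominated convergence gives $Z_\kappa=(\pi/2)^{d/2}c_\kappa$.

\subsection{Proof of Theorem \ref{th3}}
The first statement follows from Theorems \ref{th1} and \ref{th2} and Mehta's integral
$$c_\kappa=(2\pi)^{d/2}\prod_{j=1}^d\frac{\Gamma(1+j\kappa)}{\Gamma(1+\kappa)}.$$
For the second we characterize $\rho_\kappa$ by differential equations.

\begin{prop}\label{uniq}
Let $G$ be real. Let $\mu$ be a positive measure on $V'$, invariant under $G$ and under $z\mapsto e^{i\theta}z$, with $\int e^{a|z|^2}d\mu<\infty$ for all $a<1$. Suppose that
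\begin{equation}\label{char}
\int p(T)F\,d\mu=\int p(\bar z)F\,d\mu
\end{equation}
for all $G$-invariant polynomials $p$ and all $G$-invariant $F\in C_c^\infty(V')$. Then $\mu$ is a constant multiple of $\rho_\kappa\,dz$.
\end{prop}

\begin{proof}
Averaging over $G$ extends \eqref{char} to all $F\in C_c^\infty(V')$. By Chevalley's theorem, the polynomials form a free module over the invariants, with a basis $q_1,\dots,q_{|G|}$. For $z\in V'$ the matrix $(q_i(g\bar z))_{i,g}$ is invertible, since polynomials take arbitrary values on an orbit. So there are unique distributions $M_g$ on $V'$ such that
\begin{equation}\label{M}
\int q(T)F\,d\mu=\sum_g\int M_g\,F\,q(g\bar z)\,dz
\end{equation}
for $q=q_1,\dots,q_{|G|}$. For invariant $p$, multiplication by $p(\bar z)$ commutes with the $T_j$. Hence \eqref{char} extends \eqref{M} to every polynomial $q$. In particular $\mu=\sum_gM_g$.

By uniqueness and the invariance of $\mu$, the family $M$ has the symmetries \eqref{sym}. Compare \eqref{M} for the pairs $(q,T_jF)$ and $(z_jq,F)$. Proposition \ref{transp} then gives $\mathcal{D}_jM=0$. Applying $\partial/\partial\bar z_j$ and summing over $j$, we obtain a system with smooth coefficients whose principal part is the Laplacian. So $M$ is smooth.

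Fix $z\in V'$ and take $y=z$. The equation $\sum_jz_j\mathcal{D}_jM=0$ and invariance under $z\mapsto e^{i\theta}z$ show that
$$\chi(t)=t^{-\gamma}e^{t|z|^2}M(\sqrt t\,z)$$
solves \eqref{ray}. For almost every $z$ the numbers $a_g$ are distinct and, by integration in polar coordinates,
\begin{equation}\label{sub}
\int_1^\infty e^{-\varepsilon t}\Big|\sum_g\chi_g(t)\Big|\,dt<\infty\qquad\text{for all }\varepsilon>0.
\end{equation}
For such $z$ the eigenvalues of $A-B/t$ are $a_g+O(t^{-2})$, because $B$ has zero diagonal. By Levinson's theorem \cite[Ch.~3, Thm.~8.1]{CL}, equation \eqref{ray} has a basis of solutions of the form $e^{a_gt}(\delta_g+o(1))$. Let $c_g$ be the coordinates of $\chi$ in this basis.

Suppose that $c_g\neq0$ for some $g\neq\id$, and let $\varepsilon>0$ be the largest value of $\re a_g$ with $c_g\neq0$. Then $e^{-\varepsilon t}\sum_g\chi_g(t)$ is a nonzero trigonometric sum plus $o(1)$, which contradicts \eqref{sub}. Hence only $c_{\id}$ can be nonzero, and $\chi$ is a multiple of $\phi$ by Lemma \ref{ode}.

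By continuity $M=fK$ on $V'$, with $f=M_{\id}/K_{\id}$ smooth. Since $\mathcal{D}_jM=\mathcal{D}_jK=0$, we have $\partial_jf=0$ for all $j$. But $f$ is real, being the density of $\mu$ divided by $\rho_\kappa$. As $V'$ is connected, $f$ is constant.
\end{proof}

Now let $\beta\in\{1,2,4\}$, and let $\mu$ be the law of the eigenvalues $z$ of $X$. They are almost surely distinct, and $\mu$ is invariant under permutations and under $z\mapsto e^{i\theta}z$. Schur's inequality $|z|^2\leq|X|^2$ gives the required integrability. (For $\beta=4$, apply it to the $2d\times2d$ complex realization, in which each eigenvalue is doubled.) It remains to check \eqref{char}.

For a symmetric function $F$, let $\widetilde F(X)$ be its value at the eigenvalues of $X$. The radial part of the Laplacian of $\mathfrak{p}_\beta$ is
$$\sum_i\partial_i^2+\beta\sum_{i<j}\frac{\partial_i-\partial_j}{z_i-z_j},$$
which is $\Delta_\kappa$ on symmetric functions. Use the last formula in \eqref{sl2}, and its classical case on $\mathfrak{p}_\beta$. For symmetric polynomials $p$ and $F$ this gives
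\begin{equation}\label{rad}
\widetilde p(\partial)\widetilde F=\widetilde{p(T)F},
\end{equation}
where $\partial$ denotes the holomorphic derivatives with respect to an orthonormal basis of $\mathfrak{p}_\beta$.

A symmetric $F\in C_c^\infty(V')$ is a smooth compactly supported function $F_0$ of the elementary symmetric polynomials. By the chain rule, both sides of \eqref{rad} at a given point depend only on finitely many holomorphic derivatives of $F_0$ at the corresponding point. These can be matched by a polynomial, so \eqref{rad} holds for such $F$ too. The derivatives of $\widetilde F$ grow at most polynomially, and integration by parts gives
$$\int\big(\widetilde p(\partial)\widetilde F\big)\,e^{-|X|^2}dX=\int\widetilde F(X)\,\widetilde p(\overline X)\,e^{-|X|^2}dX.$$
Here $\overline X$ is the conjugate of $X$ with respect to $\mathfrak{p}_\beta$, and its eigenvalues are $\bar z$. This is \eqref{char}, and Theorem \ref{th3} follows from Proposition \ref{uniq}.

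\end{document}
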